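\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A greedy proof of the linear load bound for Open Shop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Cherniavskii, Koshelev, Kupavskii, Moiseev, Ozhegov, and Shekhovtsov
(2026) showed that a nonpreemptive open shop with $m$ machines,
maximum machine load $M$, and longest operation $K$ can be scheduled
with makespan $M$ in deterministic polynomial time if $M\ge 23mK$.

We give a short proof of this theorem under the weaker assumption
$M\ge(17m-1)K$. The schedule is the classical greedy one, with
priorities taken from the cake-cutting procedure of Even and Paz.
The proof needs no linear programming and no rounding lemmas.
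\end{abstract}

\section{Introduction}
In the open-shop problem $O\|C_{\max}$, each of $n$ jobs has to visit
each of $m$ machines, in an order of our choice. The visit of job $j$
to machine $i$ is an \emph{operation}, and it lasts $p_{ij}\ge0$ time
units without interruption. Operations that share a machine or a job
must not overlap. We want to minimize the \emph{makespan}, the time by
which all operations are complete.

Write $M=\max_i\sum_j p_{ij}$ and $K=\max_{i,j}p_{ij}$. No schedule
ends before time $M$. B\'ar\'any and Fiala~\cite{BF82} asked how large
$M/K$ has to be to guarantee a schedule that ends exactly at time $M$;
see also Woeginger~\cite[Open Problem~6]{Woe18}. Denote this threshold
by $\eta(m)$.

\paragraph{Main result.}
Cherniavskii, Koshelev, Kupavskii, Moiseev, Ozhegov, and
Shekhovtsov~\cite{CKK26} recently proved $\eta(m)\le23m$ by a
deterministic polynomial algorithm. The order of growth is optimal,
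since $\eta(m)\ge2m-2$ for $m\ge3$~\cite{Sev95}. We give a different
and simpler proof of their theorem, which also lowers the multiplier
to $17m-1$ (Theorem~\ref{th:main}). The bound $\eta(m)\le6m$ is
announced in~\cite{CKK26}, with a longer proof that is not included
there. We do not reach that constant.

\paragraph{Previous load bounds.}
The table lists values of $M/K$ from which on an algorithm attains
makespan $M$. The exact forms of the $O(m\log m)$ bounds are collected
in~\cite{CKK26}.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}ll@{}}
\hline
Source & Sufficient value of $M/K$ \\
\hline
Fiala~\cite{Fia83}, B\'ar\'any and Fiala~\cite{BF82} & $O(m\log m)$ \\
Sevastyanov~\cite{Sev92} & $O(m\log m)$ \\
Sevastyanov~\cite{Sev95} & $m^2-1+\frac1{m-1}$ \\
Cherniavskii et al.~\cite{CKK26} & $23m$ \\
Theorem~\ref{th:main} & $17m-1$ \\
\hline
\end{tabular}
\end{center}

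\paragraph{Related algorithms.}
We combine two old algorithms. The first is Racsm\'any's greedy
algorithm~\cite{BF82,Woe18}, in which a machine never waits if one of
its remaining jobs is free. Its analysis charges the idle time before
an operation to the other operations of the same job. Our
inequality~\eqref{eq:delay} is a variant of that argument. Greedy
open-shop schedules with job priorities were studied as approximation
algorithms by Strusevich~\cite{Str98}.

The second is the divide-and-conquer procedure of Even and
Paz~\cite{EP84} for cutting a cake proportionally.
Lemma~\ref{lem:cut} is their procedure, with the machines as players
and the list of jobs as the cake. Jobs are indivisible, but this costs
each machine at most $K$ in total. The same accounting appears in
Suksompong's discrete moving-knife algorithm~\cite{Suk19}. Everything
we use is proved below.

\paragraph{Removing the rounding.}
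The proof in~\cite{CKK26}, like that of Fiala, keeps the machines
synchronized. It splits the jobs into two classes by a linear program,
distributes each class over $2m$ cells by two rounding lemmas for
bipartite graphs and an error-correcting recursion, and interleaves
the classes. Feasibility rests on every cell boundary being accurate
to $O(K)$ on all machines at once.

We do not synchronize the machines. A greedy schedule is feasible by
construction, and the only danger is idle time. A machine stands idle
only if each of its remaining jobs is held by another machine. So it
is safe as long as it has more jobs left than competitors for them.
We make the competitors disappear as the jobs run out. The shop is cut
into two smaller shops, these are cut again, and so on. Operations
that cross earlier cuts get higher priority, so that the shop falls
apart into ever smaller independent pieces as time passes. The new
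step is Lemma~\ref{lem:greedy}, which shows that this happens early
enough.

\paragraph{Organization.}
In Section~\ref{sec:main} we describe the algorithm and reduce the
theorem to two lemmas. They are proved in Sections~\ref{sec:cut}
and~\ref{sec:greedy}.

\section{Main Theorem}
\label{sec:main}

We write $e=(i,j)$ for the operation of job $j$ on machine $i$. For a
set $A$ of jobs, $p_i(A)=\sum_{j\in A}p_{ij}$ is the load of $A$ on
machine $i$.

\begin{theorem}
\label{th:main}
Every open shop with $M\ge(17m-1)K$, and in particular every open shop
with $M\ge23mK$, has a nonpreemptive schedule of makespan $M$.
A deterministic polynomial-time algorithm finds such a schedule.
\end{theorem}

\paragraph{Blocks.}
A \emph{block} is a pair $B=(I,A)$, where $I$ is a nonempty set of
machines and $A$ is a set of jobs. Its \emph{size} is $|B|=|I|$.
A \emph{division tree} is a binary tree of blocks with root
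$([m],[n])$, in which
\begin{itemize}
\item every block of size $1$ is a leaf;
\item every block of size $k\ge2$ has two children, of sizes
  $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, which partition its
  machines and partition its jobs.
\end{itemize}
We call a block $(I,A)$ \emph{heavy} if
\[
  p_i(A)\ge17|I|-1\qquad\text{for every } i\in I .
\]

\begin{restatable}[Cutting]{lemma}{cutlemma}
\label{lem:cut}
If all $p_{ij}\le1$ and every machine has load at least $17m-1$, then
a division tree whose blocks are all heavy can be found in
deterministic polynomial time.
\end{restatable}

An operation $e=(i,j)$ \emph{lies in} the block $(I,A)$ if $i\in I$ and
$j\in A$. The blocks of a division tree in which $e$ lies form a path
going down from the root. Let $B(e)$ be the lowest of them, and define
the \emph{rank} of $e$ by
\[
  r(e)=|B(e)|-1 .
\]

\paragraph{The greedy schedule.}
Operations of length zero are done at time $0$ and are ignored from
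now on. Any other operation $e$ occupies a half-open interval
$[S_e,C_e)$, and it is \emph{unfinished at time $t$} if $C_e>t$.

At time $0$ and at every completion time, we first release the machines
and jobs whose operations have just ended. Then we go through the free
machines one by one. Each looks at those of its unstarted operations
whose job is currently free and, if there are any, starts one of
largest rank. This produces a feasible schedule of all operations.
Nothing changes between consecutive completion times, so at every time
$s\ge0$ the following holds.
\begin{itemize}
\item[(G)] Let $e=(i,j)$ have $S_e>s$. If at time $s$ machine $i$ is
  idle or starts an operation of rank less than $r(e)$, then job $j$ is
  running on another machine at time $s$.
\end{itemize}

\begin{restatable}[Deadlines]{lemma}{greedylemma}
\label{lem:greedy}
Suppose that all $p_{ij}\le1$, every machine has load at most $M$, and
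all blocks of the division tree are heavy. Then in the greedy schedule
every operation $e$ satisfies
\[
  C_e\le M-6\,r(e).
\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $K=0$ is trivial, so scale time to make $K=1$. Then $M\le n$,
so, as in~\cite{CKK26}, we can lengthen operations, none beyond
length~$1$, until every machine has load exactly $M$. Take the tree
from Lemma~\ref{lem:cut} and build the greedy schedule. Ranks are
nonnegative, so by Lemma~\ref{lem:greedy} the schedule ends by time
$M$. Now restore the original lengths and keep the start times. The
schedule stays feasible, and its makespan is $M$.

The greedy rule is applied at most $mn+1$ times, and each application
inspects at most $mn$ operations. All start times are sums of
processing times. Hence the algorithm is polynomial.
\end{proof}

\section{Cutting Lemma}
\label{sec:cut}

The tree is built from the root down, by one Even--Paz cut per block.

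\cutlemma*

\begin{proof}
The root is heavy, so it is enough to split a heavy block $(I,A)$ of
size $k\ge2$ into heavy blocks of sizes $k_0=\lfloor k/2\rfloor$ and
$k_1=\lceil k/2\rceil$.

List the jobs of $A$ in any order. For $i\in I$, let $P_i$ be the
shortest prefix of the list with $p_i(P_i)\ge17k_0-1$. It exists because
the block is heavy. Its last job contributes at most $1$, so
$p_i(P_i)<17k_0$.

Let $I_0$ consist of the $k_0$ machines with the shortest prefixes, with
ties broken by index, and let $A_0$ be the longest of these $k_0$
prefixes. Put $I_1=I\setminus I_0$ and $A_1=A\setminus A_0$. For
$i\in I_0$ we have $P_i\subseteq A_0$, so $(I_0,A_0)$ is heavy. For
$i\in I_1$ we have $A_0\subseteq P_i$, so
\[
  p_i(A_1)\ge p_i(A)-p_i(P_i)>(17k-1)-17k_0=17k_1-1 ,
\]
and $(I_1,A_1)$ is heavy too. The whole tree takes $m-1$ such splits,
each of which only computes prefix sums and sorts the machines.
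\end{proof}

\section{Greedy Scheduling}
\label{sec:greedy}

It remains to analyse the schedule.

\greedylemma*

\begin{proof}
We use downward induction on the rank. Fix $e=(i,j)$, put $r=r(e)$, and
assume the claim for all operations of rank greater than $r$. Call an
operation \emph{urgent} if it is on machine $i$ and has rank at
least~$r$. Let $U$ be the total length of the urgent operations. Then
\begin{equation}
\label{eq:load}
  U\le M-8r .
\end{equation}
For $r=0$ this is clear. For $r\ge1$, the child of $B(e)$ that contains
machine $i$ has size $k\ge\lfloor(r+1)/2\rfloor\ge r/2$. The operations
of machine $i$ that lie in this child are not urgent, and their total
length is at least $17k-1\ge16k\ge8r$.

Let $t$ be the first time at which machine $i$ is not running an urgent
operation. At time $t$ the machine is idle or starts a non-urgent
operation. The urgent operations that are unfinished at time $t$ start
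after $t$, and their total length is $U-t$. We may assume that $e$ is
one of them, since otherwise $C_e\le t\le U$ and~\eqref{eq:load}
gives the claim.

Call a block $(I,A)$ \emph{closed} if every operation $(i',j')$ that is
unfinished at time $t$ satisfies
\[
  i'\in I\iff j'\in A .
\]
The root is closed. Let $B$ be the lowest closed block of the tree in
which $e$ lies, and put $d=|B|-1$. From time $t$ on, machine $i$ runs
only jobs of $B$, and only the $d$ other machines of $B$ compete with
it for these jobs. This gives two inequalities.

\paragraph{Little urgent work is left.}
By (G), the job of each urgent operation unfinished at time $t$ is
running at time $t$ on one of the $d$ other machines of $B$. These jobs
are distinct, so there are at most $d$ such operations. Each has length
at most $1$, and therefore
\begin{equation}
\label{eq:left}
  U\le t+d .
\end{equation}

\paragraph{Little time is lost.}
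Let $s<C_e$ be a time at which machine $i$ is not running an urgent
operation, so that $t\le s<S_e$. Put $s'=s$ if the machine is idle at
time $s$, and otherwise let $s'$ be the start time of its current
operation. In both cases $t\le s'\le s<s'+1$. By (G), some operation
$f\ne e$ of job $j$ is running at time $s'$. Thus $s$ belongs to the
interval $[S_f,C_f+1)$, whose length is at most~$2$.

The operation $f$ is unfinished at time $t$, so it is on one of the $d$
other machines of $B$. Hence there are at most $d$ possibilities for
$f$, and all such times $s$ are covered by intervals of total length at
most $2d$. The rest of $[0,C_e)$ is spent on urgent operations, so
\begin{equation}
\label{eq:delay}
  C_e\le U+2d .
\end{equation}

\paragraph{Case $B=B(e)$.}
Here $d=r$, and \eqref{eq:load} and~\eqref{eq:delay} give
$C_e\le M-8r+2r=M-6r$.

\paragraph{Case $B\ne B(e)$.}
Now $d\ge1$, and $e$ lies in a child $B'$ of $B$. From
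\[
  r+1\le|B'|\le\lceil(d+1)/2\rceil\le d/2+1
\]
we get $d\ge2r$, and in particular $d>r$. By the choice of $B$, the
block $B'$ is not closed. So some operation $g$, unfinished at time
$t$, has its machine or its job in $B'$, but not both. Then $g$ lies in
neither child of $B$. It does lie in $B$, because $B$ is closed. Hence
$r(g)=d>r$, and the induction hypothesis gives $t<C_g\le M-6d$.
By \eqref{eq:left} and~\eqref{eq:delay},
\[
  C_e\le t+3d\le M-3d\le M-6r . \qedhere
\]
\end{proof}

\section*{Statement of AI usage}
The argument and the text of this note were produced by Claude, an AI
system.

\end{document}
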